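\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\bU}{\mathbf U}
\newcommand{\JL}{J^{\mathrm{Lie}}}

\begin{document}

\title{Canonical Infinitesimal Deformations of Proper Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

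The aim of this paper is to determine how far the deformation ring of a compact space can be written down canonically in terms of cohomology. To first order this is done by the Kodaira--Spencer isomorphism. In higher order the basic result is that of Ran \cite[Theorem 0.1]{R1}. If $X$ is a compact complex manifold with $H^0(T_X)=0$, then the universal $n$-th order deformation of $X$ has base ring
$$\C\oplus\HH^0(\JL_n(T_X))^*,$$
and every deformation is induced from it by a canonical Kodaira--Spencer homomorphism. Here the Jacobi complex $\JL_n$ is a form of the Chevalley--Eilenberg complex, spread over the space $X\langle n\rangle$ of nonempty subsets of $X$ with at most $n$ elements. The theorem rests on three assumptions: smoothness, characteristic zero, and the absence of vector fields. We shall remove the first two, and replace the third by a condition which is necessary for any theorem of this kind.

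Let $k$ be any field and $\Lambda$ a complete noetherian local ring with residue field $k$, for instance $k$ itself or a ring of Witt vectors. Throughout, $X$ is either a proper $k$-scheme or, with $\Lambda=k=\C$, a compact complex space. It may be singular or nonreduced, and $T=T_X$ is its sheaf of derivations. Deformations are flat, over artin local $\Lambda$-algebras $A$ with residue field $k$. We say that $A$ has \emph{exponent $n$} if $\m_A^{n+1}=0$. We write $M^\vee=\Hom_\Lambda(M,E)$, where $E$ is the injective hull of $k$; for $\Lambda=k$ this is the ordinary dual.

We make two changes in Ran's construction. First, in place of the homology of the Lie algebra of local vector fields we use the homology of the groupoid of local deformations, computed with distributions of order $\le n$. This gives a complex $J_n$, whose hypercohomology we take in the \v Cech sense, with respect to any finite open cover. If $X$ is smooth, the cover is affine and $\Lambda=k$, then $J_n$ amounts to a truncated bar complex of the Hopf algebra of Hasse--Schmidt derivations. For a complex manifold with a Stein cover it has the same hypercohomology as $\C\oplus\JL_n(T)$ (Proposition \ref{smooth}).

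Second, we allow a \emph{marking} $Z$, which is a finite list of smooth points or of germs of functions on $X$. It has its own Jacobi complex $J_{n,Z}$. We call $Z$ \emph{rigid} if no nonzero global vector field preserves it. Rigid markings always exist. Choose two, $Z$ and $Z'$, let $Z+Z'$ be their concatenation, and put
\begin{equation}\label{V}
V_n=\coker\Bigl(\HH^0(J_{n,Z+Z'})\longrightarrow \HH^0(J_{n,Z})\oplus\HH^0(J_{n,Z'})\Bigr),
\end{equation}
the map being the difference of the forgetful maps. If $H^0(T)=0$, both markings may be taken empty, and then $V_n=\HH^0(J_n)$.

\begin{theorem}\label{main}
Let $X$ be any proper $k$-scheme or compact complex space.

(i) The module $R_n=V_n^\vee$ is independent of the markings and of the cover, and is canonically an artin local $\Lambda$-algebra of exponent $n$. Every deformation $\xi$ of $X$ over a ring $A$ of exponent $n$ has a canonical Kodaira--Spencer homomorphism
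$$\alpha_n(\xi):R_n\to A,$$
which depends only on the isomorphism class of $\xi$ and commutes with base change.

(ii) Suppose that the deformation functor of $X$ is prorepresentable, as it is when $H^0(T)=0$. Then there is a deformation $X_n/R_n$, unique up to isomorphism, such that
$$\xi\simeq \alpha_n(\xi)^*X_n$$
for every such $\xi$. The $X_n/R_n$ make up a formal deformation over $\hat R=\varprojlim R_n$. Every formal deformation of $X$ is induced from this one by a unique homomorphism, namely $\varprojlim\alpha_n$.

(iii) Suppose that the deformation functor is not prorepresentable. Then for large $n$ there is no ring whatever with homomorphisms as in (i) that determine the deformations up to isomorphism.
\end{theorem}

In case (iii) one still has Schlessinger's semiuniversal deformation, whose base ring we denote by $S$. The Jacobi complex computes this too.

\begin{theorem}\label{versal}
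Let $X$ be any proper $k$-scheme or compact complex space.

(i) If $Z$ is rigid, then $\HH^i(J_{n,Z})=0$ for $i<0$, and $R_{n,Z}=\HH^0(J_{n,Z})^\vee$ is canonically the ring prorepresenting $Z$-marked deformations of exponent $n$. The resulting formal deformation of $X$ is versal. If the marks are points, which can be arranged when $X$ is geometrically reduced, then $R_{n,Z}$ is artinian.

(ii) There is a complex $K_n$ with
$$H^i(K_n)=0\quad(i<0),\qquad H^0(K_n)^\vee\simeq S/\m_S^{n+1},$$
and a surjection from $K_n$ onto the \v Cech complex $\check C(J_n)$ of the unmarked Jacobi complex. The kernel has a finite filtration whose quotients are quasi-isomorphic to
$$\Gamma^aH^0(T)\otimes_k\check C(J_b/J_{b-1}),\qquad a\ge1,\quad b\ge0,\quad a+b\le n.$$
\end{theorem}

Here $\Gamma^a$ is the $a$-th divided power and $J_{-1}=0$. The construction of $K_n$ involves a choice. One would like to eliminate it, and so obtain the semiuniversal ring as a cohomological functor of $X$ with no hypothesis at all. This is impossible, already for complex manifolds.

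\begin{theorem}\label{example}
There is a smooth complex projective variety $X$ of dimension $8$ such that the action of $\Aut(X)$ on the tangent space $H^1(X,T)$ of $S$ does not lift to an action on $S/\m_S^4$, even as an abstract group. Thus the third-order semiuniversal ring, together with its tangent space identification, is not a functor of $X$.
\end{theorem}

The order is the least possible, since for $\Lambda=k$ the action always lifts to $S/\m_S^3$. As an application of the mixed characteristic case, we obtain in Section 6 linear obstruction classes whose vanishing is equivalent to formal liftability of $X$ to characteristic zero, ramification being allowed.

In characteristic zero, results close to Ran's are due to Hinich and Schechtman \cite{HS}; see also \cite{EV,GM}, and \cite{Y} for an algebraic treatment of $\JL_n$. Hinich \cite{H1,H2} extended the dg Lie formalism to formal stacks and to singular schemes. Ran \cite[\S3]{R2} weakened the condition $H^0=0$ to a centrality hypothesis, and noted that without it the relation to semiuniversal deformations was unclear. Theorem \ref{versal}(ii) supplies such a relation. In arbitrary characteristic, Pridham \cite{P} describes deformation groupoids by cosimplicial methods, using resolutions related to our framings. Brantner and Mathew \cite{BM} classify derived formal moduli problems by partition Lie algebras. Miyamoto \cite{Mi} studies locally trivial deformations through Hasse--Schmidt derivations. What we add to these works is the local-to-global formula for the ring itself, and its exact range of validity.

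Rigidification by marked points is classical, and the slice used in Section 3 is modelled on Kuranishi's. As for Theorem \ref{example}, Rim \cite{Ri2} showed that linearly reductive groups of automorphisms act on the semiuniversal family, and Doan \cite{D} showed that $\Aut(\mathbb F_2)$ does not act algebraically on that of the Hirzebruch surface $\mathbb F_2$. In Doan's example $S=\C[[t]]$, so the group does act on the ring.

\section{Coalgebra}

Here we collect what we need about distributions on formal spaces. These spaces will be infinite-dimensional, since they come from open subsets of $X$.

Let $\cC$ be the category of artin local $\Lambda$-algebras with residue field $k$, and $\cC_n$ the subcategory of those of exponent $n$. A \emph{gluing square} is the cartesian square defining $A\times_BA'$, where $A'\to B$ is surjective. A \emph{formal space} is a functor $W$ from $\cC$ to sets which takes $k$ to a point and gluing squares to cartesian squares. Its tangent space is $t_W=W(k[\epsilon])$. As in \cite{S}, if $A'\to A$ is a small extension with kernel $I$, the nonempty fibres of $W(A')\to W(A)$ are torsors under $t_W\otimes I$.

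\begin{lemma}
A formal space has the form $W=\varinjlim\Hom(A_\lambda,-)$, for a filtered inverse system of surjections in $\cC$.
\end{lemma}

\begin{proof}
By Grothendieck's criterion \cite{G} it suffices that $W$ preserve finite limits. It preserves products, so consider the equalizer of $f,g:A\to B$. Let $I\subset B$ be a proper ideal of length one; if there is none, then $f=g$. By induction on the length of $B$ we may replace $A$ by the equalizer modulo $I$. Then $(f,g)$ maps $A$ to $B\times_{B/I}B\simeq B\times_kk[\epsilon]$. Let $\delta:A\to k[\epsilon]$ be the second component. For $w\in W(A)$ we have $f_*w=g_*w$ if and only if $\delta_*w=0$. Now either $f=g$, or $\delta$ is surjective and the equalizer is given by the gluing square $A\times_{k[\epsilon]}k$.
\end{proof}

Put
$$\cO_W=\varprojlim A_\lambda,\qquad D(W)=\varinjlim A_\lambda^\vee,\qquad D_n(W)=\varinjlim (A_\lambda/\m_\lambda^{n+1})^\vee .$$
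We call $D_n(W)$ the module of \emph{distributions of order $\le n$}. The quotient $\gr_nD(W)=D_n(W)/D_{n-1}(W)$ is a $k$-vector space. The dual $D_n(W)^\vee$ is the pro-artinian ring prorepresenting $W$ on $\cC_n$; it is artinian if $\dim t_W<\infty$. For $A\in\cC_n$, a point $w\in W(A)$ gives a map $w_*:A^\vee\to D_n(W)$, dual to the homomorphism classifying $w$. For $\Lambda=k$ and $\dim t_W<\infty$, the quotient $D_n/D_0$ is the OS structure of \cite[\S1]{R1}.

If $N$ is a vector space with a chosen basis, let $\hat N(A)$ be the direct sum of copies of $\m_A$ indexed by the basis. This is a smooth formal space with tangent space $N$.

\begin{lemma}\label{dist}
(i) Every linear map $t_W\to N$ is the differential of a morphism $W\to\hat N$.

(ii) If $W'\to W$ is smooth and $N=\ker(t_{W'}\to t_W)$, then $W'\simeq W\times\hat N$ over $W$. In particular $W'\to W$ has a section.

(iii) In the situation of (ii), $D_n(W')\to D_n(W)$ is surjective, and its kernel has a finite filtration with quotients
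$$\Gamma^aN\otimes_k\gr_bD(W),\qquad a\ge1,\quad a+b\le n.$$
The filtration and these identifications are natural for commutative squares of such morphisms.

(iv) If $d_0,d_1:W^0\to W^1$ have a common retraction and $W$ is their equalizer, then $D_n(W)$ is the kernel of $d_{0*}-d_{1*}:D_n(W^0)\to D_n(W^1)$.
\end{lemma}

\begin{proof}
(i) Let $E_N$ be the direct sum of copies of $E$ indexed by the basis; its socle is $N$. By duality, morphisms $W\to\hat N$ are the same as $\Lambda$-linear maps $D(W)/D_0(W)\to E_N$. The differential is the restriction to the submodule $t_W$. Since $\Lambda$ is noetherian, $E_N$ is injective.

(ii) By (i) there is a morphism $W'\to\hat N$ whose differential is the identity on $N$. We claim that $W'\to W\times\hat N$ is bijective on each $A$. Across a small extension with kernel $I$, the lifts of a point over a given lift in $W$ form an $N\otimes I$-torsor on both sides, and the map is equivariant. The claim follows by induction on length.

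(iii) Filter $\cO_{W'}$ by the powers of its maximal ideal, and then filter $\gr\cO_{W'}$ by the powers of the ideal $\mathfrak a$ generated by $\gr^1\cO_W$. (All ideals are closed and all tensor products completed.) By (ii), $\cO_{W'}$ is a limit of rings $A_\lambda[[t_1,\dots,t_r]]$, whose graded rings are $(\gr A_\lambda)[t_1,\dots,t_r]$. Hence $\gr\cO_{W'}/\mathfrak a$ is the symmetric algebra on $N^*$, and the natural multiplication map
$$\gr^b\cO_W\otimes(\gr\cO_{W'}/\mathfrak a)\to\mathfrak a^b/\mathfrak a^{b+1}$$
is an isomorphism. Dualizing gives a natural filtration of $D_n(W')$ with quotients $\Gamma^aN\otimes\gr_bD(W)$, $a+b\le n$. The terms with $a=0$ map isomorphically to the graded pieces of $D_n(W)$, and the others make up the kernel.

(iv) Let $r$ be the retraction. The identity $f\cdot(d_0^*-d_1^*)h=(d_0^*-d_1^*)(r^*f\cdot h)$ shows that the image of $d_0^*-d_1^*$ is an ideal of $\cO_{W^0}$. Its closure is therefore the ideal of $W$. Now take annihilators in $D_n(W^0)$.
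\end{proof}

\section{The Jacobi complex}

\subsection{Marks and framings}
We regard a deformation $\xi$ of an open set $U\subset X$ as a sheaf $\cO_\xi$ of flat $A$-algebras on $U$. Deformations satisfy the Rim--Schlessinger condition: over a gluing square, their groupoids form a $2$-cartesian square, the inverse functor being the fibre product of structure sheaves \cite{S,Ri1}. (In the analytic case, one sees that the fibre product is a complex space by lifting local coordinates.)

A \emph{mark} is one of the following.

(a) A closed point $x$ of the smooth locus with $k(x)/k$ separable. A \emph{lift} of it to $\xi$ is an extension of $x\to X$ to the finite \'etale $A$-scheme with closed fibre $x$.

(b) A germ $f\in\cO_{X,x}$ at any point $x$. A lift of it is a preimage in $\cO_{\xi,x}$.

A marking $Z$ is a finite list of marks, repetitions being allowed. A \emph{marked deformation} of $U$ is a deformation together with lifts of the marks located in $U$. Marked deformations again satisfy the Rim--Schlessinger condition and glue over open covers, and forgetting marks is a smooth operation. Their infinitesimal automorphisms form the sheaf $T_Z\subset T$ of derivations which vanish at the marked points and kill the marked germs. Thus $Z$ is rigid when $H^0(T_Z)=0$.

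A nonzero derivation is nonzero on some germ. If $X$ is geometrically reduced, it is nonzero at some point of type (a), since these points are dense. Hence there is always a rigid marking with at most $h^0(T)$ marks, and in the geometrically reduced case there is one consisting of points.

Fix a marking $Z$, not necessarily rigid. Let $\bU=(U_i)$ be a finite family of open sets, thought of as their disjoint union. For a sheaf $\mathcal F$ put $\mathcal F(\bU)=\prod\mathcal F(U_i)$. Let $\cD(\bU)$ be the category, cofibred over $\cC$, of marked deformations of this disjoint union.

A \emph{structure} on $\cD(\bU)$ is a functor $F$ from $\cD(\bU)$ to sets which takes

(S1) the deformation over $k$ to a point;

(S2) fibre products over gluing squares to fibre products;

(S3) morphisms over surjections of rings to surjections.

\noindent The pairs $(\xi,s)$ with $s\in F(\xi)$ then satisfy the Rim--Schlessinger condition. Let $N_F$ be the value of $F$ on the trivial deformation over $k[\epsilon]$. As usual (S2) makes $N_F$ a vector space, and the fibres of $F(\xi')\to F(\xi)$ over a small extension with kernel $I$ are torsors under $N_F\otimes I$. Infinitesimal automorphisms act on $N_F$ by translation, through a linear map $T_Z(\bU)\to N_F$.

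We call $F$ \emph{rigid} if this map is injective. In that case the pairs $(\xi,s)$ have no automorphisms, by induction on length, so their isomorphism classes make up a formal space $W_F$. Writing $T^1_Z(\bU)$ for the space of marked deformations over $k[\epsilon]$, we have an exact sequence
\begin{equation}\label{tangent}
0\to T_Z(\bU)\to N_F\to t_{W_F}\to T^1_Z(\bU)\to0 .
\end{equation}
If $G$ is any other structure, then $F\times G$ is rigid, and $W_{F\times G}\to W_F$ is smooth with relative tangent space $N_G$.

There is a canonical rigid structure. A \emph{framing} of $\xi$ is a choice of a lift of \emph{every} germ, that is, of a set-theoretic section of $\cO_{\xi,x}\to\cO_{X,x}$ for every $x$. We denote the set of framings by $\Phi(\xi)$. Conditions (S1)--(S3) are clear. We have $N_\Phi=\mathcal N(\bU)$, where
$$\mathcal N(U)=\prod_{x\in U}\ \prod_{f\in\cO_{X,x}}\cO_{X,x}.$$
The sheaf $\mathcal N$ is flabby and contains $T_Z$, so $\Phi$ is rigid. Framings restrict to open subsets and glue.

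\subsection{Definition}
Let $F$ be a rigid structure and $G$ any structure. The formal spaces $W_{F^{p+1}\times G}$, $p\ge0$, form a simplicial object under omission and repetition of the $F$-components. Let $J_n(F;G)$ be the normalized complex of the simplicial module $D_n(W_{F^{p+1}\times G})$, with the $p$-th term in degree $-p$. We omit $G$ when it is the one-point structure.

\begin{lemma}\label{atlas}
(i) $J_n(F;G)$ is concentrated in degrees $[-n,0]$.

(ii) If $G$ is rigid, the augmentation $J_n(F;G)\to D_n(W_G)$ is a quasi-isomorphism.

(iii) If $G$ is rigid, there is a complex in degrees $[-2n,0]$ with natural quasi-isomorphisms to $J_n(F)$ and to $J_n(G)$.
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{dist}(ii) to $W_{F^2\times G}\to W_{F\times G}$. For each $\xi$ with a $G$-structure, and each $s\in F(\xi)$, we get a natural bijection $\tau(s,\cdot):F(\xi)\to\hat N_F(A)$. Subtracting $\tau(s,s)$, we may assume $\tau(s,s)=0$. The coordinates $\tau(s_0,s_1),\dots,\tau(s_{p-1},s_p)$ identify $W_{F^{p+1}\times G}$ with $W_{F\times G}\times\hat N_F^{\,p}$. The images of the degeneracy maps are the loci where one of these $p$ coordinates vanishes. If $p>n$, a monomial of degree $\le n$ in the variables of $\hat N_F^{\,p}$ omits one of the $p$ factors. So every distribution of order $\le n$ is a sum of degenerate ones.

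(ii) The simplicial object consists of the iterated fibre products of $W_{F\times G}\to W_G$. This map is smooth, so it has a section, and a section gives a contracting homotopy.

(iii) Take the total normalized complex of $D_n(W_{F^{p+1}\times G^{p'+1}})$, and apply (i) and (ii) in each direction.
\end{proof}

The \emph{Jacobi complex} of the family $\bU$ is
$$J_{n,Z}(\bU)=J_n(\Phi).$$
We drop $Z$ when it is empty or understood. The complex is strictly functorial for restriction, for forgetting marks, and for isomorphisms of $(X,Z)$. By Lemma \ref{atlas}(iii) it may be computed with any convenient rigid structure.

Like Ran's complex, it involves only $n$-tuples. Modulo $\m^{n+1}$, the ring of a product of formal spaces is topologically spanned by products of at most $n$ functions from the factors. So an element of $J_n(\bU)$ is determined by its restrictions to the subfamilies with at most $n$ members.

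Now let $(U_i)$ be a finite open cover of $X$. Let $\bU_q$ be the family of all intersections $U_{i_0}\cap\dots\cap U_{i_q}$, with repeated indices allowed, and let $\bU_{-1}=(X)$. We write $\check C(J_n)$ for the total complex of the cosimplicial complex $q\mapsto J_n(\bU_q)$, $q\ge0$, and $\HH^i(J_n)$ for its cohomology.

Let $\xi$ be a marked deformation of $X$ over $A\in\cC_n$. A framing of $\xi$ gives a map $A^\vee\to D_n(W_\Phi(X))=J_n^0(X)$, and hence by restriction a \emph{Kodaira--Spencer class}
$$v_n(\xi):A^\vee\to\HH^0(J_n).$$
Two framings give a map $A^\vee\to J_n^{-1}(X)$ whose boundary is the difference of the two maps. So $v_n(\xi)$ depends only on the isomorphism class of $\xi$. It commutes with base change, with forgetting marks, and with refinement of the cover.

\subsection{The smooth case}
In this subsection $X$ is smooth, $Z$ is a set of distinct points (possibly empty), and the $U_i$ are affine or Stein. For a vector space $M$, let $B_\bullet M$ be its nerve as a group, $B_pM=M^{p+1}/M$. Let $L\Gamma^a$ be the total complex of $\Gamma^a(B_\bullet T_Z(\bU_\bullet))$, normalized in the simplicial direction. This is the derived divided power of $R\Gamma(X,T_Z)[1]$. By the Dold--Kan correspondence it depends, up to quasi-isomorphism, only on $H^*(X,T_Z)$.

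If $\Lambda=k$, let $\mathcal G(\bU)$ be the formal group of automorphisms of the trivial marked deformation. Its points over $k[t]/(t^{n+1})$ are the Hasse--Schmidt derivations of length $n$ which preserve $Z$. Then $H=D(\mathcal G(\bU))$ is a Hopf algebra, filtered by order. We write $\bar H_m=D_m/D_0$.

\begin{propo}\label{smooth}
(i) $\check C(J_n)$ has a finite filtration whose quotients are quasi-isomorphic to $(\m_\Lambda^b/\m_\Lambda^{b+1})^*\otimes L\Gamma^a$, for $a,b\ge0$ and $a+b\le n$.

(ii) If $\Lambda=k$, then $J_n(\bU_q)$ is naturally quasi-isomorphic to the subcomplex of the bar complex of $H$ whose term in degree $-p$ is
$$\sum_{n_1+\dots+n_p\le n}\bar H_{n_1}\otimes\dots\otimes\bar H_{n_p}.$$

(iii) If moreover $n!\neq0$ in $k$, it is naturally quasi-isomorphic to the truncated Chevalley--Eilenberg complex $\bigoplus_{m\le n}\bigwedge^m_kT_Z(\bU_q)[m]$. For a compact complex manifold,
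$$\HH^*(J_{n,Z})\simeq\C\oplus\HH^*(X\langle n\rangle,\JL_n(T_Z)).$$
\end{propo}

\begin{proof}
(i) Marked deformations of $\bU_q$ are unobstructed, and $T^1_Z(\bU_q)=0$. Hence $W_{\Phi^{p+1}}$ is smooth over $\Lambda$, and by \eqref{tangent} its tangent space is $\mathcal N(\bU_q)^{p+1}/T_Z(\bU_q)$. This simplicial vector space contains $B_\bullet T_Z(\bU_q)$. The quotient is $(\mathcal N(\bU_q)/T_Z(\bU_q))^{\bullet+1}$, which is contractible. So the inclusion is a simplicial homotopy equivalence, and it remains one after applying $\Gamma^a$. Now use Lemma \ref{dist}(iii) for the map to the one-point formal space.

(ii) Trivializations of marked deformations of $\bU_q$ lift along surjections, because $T^1_Z(\bU_q)=0$. They therefore form a rigid structure $F$, compatible with restriction. The simplicial space $W_{F^{\bullet+1}}$ is the nerve of $\mathcal G(\bU_q)$, so $J_n(F)$ is the stated complex. Apply Lemma \ref{atlas}(iii).

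(iii) The primitive elements of $H$ form the Lie algebra $T_Z(\bU_q)$, and antisymmetrization is a filtered map from its Chevalley--Eilenberg complex to the bar complex. The algebra $\gr H$ is the divided power algebra on $T_Z(\bU_q)$, which agrees with the symmetric algebra in degrees $\le n$. So on graded pieces the map is the Koszul quasi-isomorphism.

For the last assertion, let $\mathcal L^\bullet$ be the \v Cech resolution of $T_Z$, a cosimplicial sheaf of Lie algebras with $\mathcal L^q(X)=T_Z(\bU_q)$. Recall that $\JL_n(\mathcal L)$ has in degree $-m$, for $1\le m\le n$, the alternating part of the direct image of $\mathcal L^{\boxtimes m}$ on $X\langle n\rangle$. By the Eilenberg--Zilber theorem on stalks, $\JL_n(\mathcal L^\bullet)$ is a resolution of $\JL_n(T_Z)$. External products of sections thus map the total complex of $\bigoplus_{1\le m\le n}\bigwedge^m\mathcal L^\bullet(X)[m]$ to $R\Gamma(X\langle n\rangle,\JL_n(T_Z))$. On the $m$-th graded piece this is the alternating part of the K\"unneth isomorphism, as in \cite[\S2.1]{R1}. The term $m=0$ contributes $\C$.
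\end{proof}

For a complex manifold we may therefore take $Z,Z'$ in \eqref{V} to be disjoint finite sets, and compute $V_n$ from Ran's own complexes of $T_Z$, $T_{Z'}$ and $T_{Z\cup Z'}$.

\section{$n$-th order}

We return to an arbitrary $X$, marking $Z$ and finite cover. The idea is to cut down the framings by equations so that a deformation of $X$ has as few of them as possible, while each intersection $\bU_q$ retains a rigid structure. No exponentials and no obstruction calculus are needed. Let $\Def_Z$ be the functor of isomorphism classes of marked deformations of $X$, and put $\g=H^0(T_Z)$.

\begin{theorem}\label{slice}
There is a formal space $Y$ with a smooth morphism $Y\to\Def_Z$ which is bijective on tangent spaces, and is an isomorphism if $\g=0$. For each $n$ there are maps of complexes
$$D_n(Y)\stackrel{\iota}{\longrightarrow}K_n\stackrel{\pi}{\longrightarrow}\check C(J_n)$$
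with the following properties.

(i) $H^i(K_n)=0$ for $i<0$, and $\iota$ induces an isomorphism $D_n(Y)\simeq H^0(K_n)$.

(ii) $\pi$ is surjective. Its kernel has a finite filtration with quotients quasi-isomorphic to $\Gamma^a\g\otimes\check C(J_b/J_{b-1})$, for $a\ge1$ and $a+b\le n$.

(iii) If $A\in\cC_n$ and $y\in Y(A)$ maps to $\xi$, then $\pi\iota y_*$ induces $v_n(\xi)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the equations.} Put $N^q=\mathcal N(\bU_q)$. As $\mathcal N$ is flabby, the sequence
$$0\to N^{-1}\to N^0\to N^1\to\cdots$$
is exact. By \eqref{tangent}, the kernel of the composite $N^{-1}\to N^0\to t_{W_\Phi(\bU_0)}$ is $N^{-1}\cap T_Z(\bU_0)=\g$. Put $Q=N^{-1}/\g$. Choose a linear map $t_{W_\Phi(\bU_0)}\to Q$ which induces the projection on $N^{-1}$. By Lemma \ref{dist}(i) it is the differential of a morphism
$$\varphi:W_\Phi(\bU_0)\to\hat Q .$$

For each $q\ge-1$ there is a distinguished map $e_q:\bU_0\to\bU_q$. For $q\geq0$ it is the diagonal $i\mapsto(i,\dots,i)$, and for $q=-1$ it is the covering map. Every structure map $\bU_q\to\bU_{q'}$ of the augmented simplicial object carries $e_q$ to $e_{q'}$. For $\xi\in\cD(\bU_q)$ define
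$$\Psi(\xi)=\{s\in\Phi(\xi):\ \varphi(e_q^*(\xi,s))=0\}.$$
By the preceding remark, these subsets are preserved by all the restriction maps.

\emph{Step 2: $\Psi$ is a rigid structure.} Conditions (S1) and (S2) are clear. The differential of $\varphi e_q^*$ gives a linear map $\theta^q:N^q\to Q$. Its composite with $N^{-1}\to N^q$ is the projection, so $\theta^q$ is surjective. Let $\xi'\to\xi$ lie over a small extension with kernel $I$, let $s\in\Psi(\xi)$, and let $s'\in\Phi(\xi')$ lift $s$. Then $\varphi(e_q^*(\xi',s'))$ lies in $Q\otimes I$. Translating $s'$ by $\nu\in N^q\otimes I$ changes this value by $\theta^q(\nu)$, so it can be made zero. This proves (S3). Being a subfunctor of $\Phi$, the structure $\Psi$ is rigid.

Its space $N_\Psi$ on $\bU_q$ is $M^q=\ker\theta^q$. In particular $M^{-1}=\g$. For $q\geq0$ we have an exact sequence of cosimplicial vector spaces
$$0\to M^\bullet\to N^\bullet\to Q\to0$$
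with $Q$ constant. It follows that
\begin{equation}\label{contract}
\g\to M^\bullet\ \text{ is a quasi-isomorphism.}
\end{equation}

Put $Y^q=W_\Psi(\bU_q)$ and $Y=Y^{-1}$. The morphism $Y\to\Def_Z$ is smooth by (S3), and is bijective on tangent spaces by \eqref{tangent}. If $\g=0$, induction on length shows that $\Psi(\xi)$ is a single point for every marked deformation $\xi$ of $X$, so that $Y=\Def_Z$.

\emph{Step 3: the complex $K_n$.} Let $K_n$ be the total complex of the complexes $J_n(\Phi;\Psi)$ on the $\bU_q$, $q\ge0$. Let $\pi$ forget the $\Psi$-component. Let $\iota$ be induced by $(\xi,s)\mapsto(\xi,s,s)$, followed by restriction to $\bU_0$. Then (iii) holds by the definition of $v_n$.

By Lemma \ref{atlas}, the complexes $J_n(\Phi;\Psi)$ lie in degrees $[-n,0]$ and resolve $D_n(Y^q)$. So the augmentation is a quasi-isomorphism from $K_n$ to the complex
$$D_n(Y^0)\to D_n(Y^1)\to D_n(Y^2)\to\cdots,$$
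which begins in degree $0$. Framed deformations have no automorphisms, so local ones which are isomorphic on overlaps glue uniquely. The equation $\varphi=0$ is tested on $\bU_0$. Hence $Y$ is the equalizer of the two maps $Y^0\to Y^1$. These have the common retraction $e_1^*$, and Lemma \ref{dist}(iv) gives (i).

\emph{Step 4: the kernel of $\pi$.} On $\bU_q$, the morphism $W_{\Phi^{p+1}\times\Psi}\to W_{\Phi^{p+1}}$ is smooth with relative tangent space $M^q$, on which the simplicial operators in $p$ act as the identity. By Lemma \ref{dist}(iii), $\pi$ is surjective and its kernel has a finite filtration whose quotients are the total complexes of
$$q\longmapsto\Gamma^a(M^q)\otimes(J_b/J_{b-1})(\bU_q),\qquad a\ge1,\quad a+b\le n .$$
By the Dold--Kan correspondence, the map \eqref{contract} of cosimplicial vector spaces is a cosimplicial homotopy equivalence. It remains one after applying $\Gamma^a$ termwise, and after tensoring termwise with any cosimplicial vector space. Since $J_b/J_{b-1}$ lies in degrees $[-b,0]$, we may thus replace $\Gamma^a(M^q)$ by $\Gamma^a\g$ without changing the cohomology of the total complex. This proves (ii).
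\end{proof}

\begin{proof}[Proof of Theorem \ref{versal}]
If $Z$ is rigid, then $\g=0$ and $\pi$ is a quasi-isomorphism. Thus $\HH^i(J_{n,Z})=0$ for $i<0$, and we have an isomorphism
\begin{equation}\label{iso}
D_n(\Def_Z)\simeq\HH^0(J_{n,Z})
\end{equation}
which carries $\xi_*$ to $v_n(\xi)$ for all $\xi$. The images of the $\xi_*$ exhaust $D_n(\Def_Z)$, so this property characterizes \eqref{iso}. It is therefore independent of $\varphi$, and is compatible with refinement, with change of $n$, and with the forgetful maps between rigid markings. Dualizing, $R_{n,Z}$ has a unique ring structure for which all the $v_n(\xi)^\vee$ are homomorphisms, and it prorepresents $\Def_Z$ on $\cC_n$. Versality holds because forgetting the marks is smooth. If the marks are points, the tangent space of $\Def_Z$ is finite-dimensional, so $R_{n,Z}$ is artinian. This proves (i).

For (ii) take $Z$ empty. Then $Y$ is a hull of the deformation functor in the sense of \cite{S}, so $\cO_Y\simeq S$.
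\end{proof}

\section{Vector fields}

We now eliminate the markings and prove Theorem \ref{main}. Write $\Def$ for the unmarked deformation functor. By a \emph{function} on a functor $P$ on $\cC_n$ we mean a system of maps $P(A)\to A$ commuting with base change. By Theorem \ref{versal}(i) and Yoneda's lemma, $R_{n,Z}$ is the ring of functions on $\Def_Z$ whenever $Z$ is rigid.

Dualizing \eqref{V} gives
$$R_n=R_{n,Z}\times_{R_{n,Z+Z'}}R_{n,Z'} .$$
An element of this ring is a pair of functions $(f,f')$ such that $f(\xi,z)=f'(\xi,z')$ for every deformation $\xi$ and all lifts $z$ of $Z$ and $z'$ of $Z'$. Such lifts always exist, and they can be chosen independently. Hence the common value depends only on $\xi$, and
$$R_n=\text{the ring of functions on }\Def|_{\cC_n}.$$
This description involves no choices. Define $\alpha_n(\xi)$ to be evaluation at $\xi$. It is dual to the composite of $v_n(\xi,z)$ with $\HH^0(J_{n,Z})\to V_n$, for any $z$. Every deformation is induced from the semiuniversal one, so $R_n$ is a $\Lambda$-subalgebra of $S/\m_S^{n+1}$ and hence belongs to $\cC_n$. This proves (i).

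If $\Def$ is prorepresented by $R$, then the ring of functions on $\Def|_{\cC_n}$ is $R/\m_R^{n+1}$, and evaluation at $\xi$ is the homomorphism classifying $\xi$. So $X_n$ is the unique deformation over $R_n$ with $\alpha_n(X_n)=\mathrm{id}$, and $\hat R=R$. This proves (ii); prorepresentability for $H^0(T)=0$ is contained in Theorem \ref{slice}.

Finally, for every gluing square the map
$$\Def(A\times_BA')\to\Def(A)\times_{\Def(B)}\Def(A')$$
is surjective. If $\Def$ is not prorepresentable, then by \cite[Theorem 2.11]{S} this map fails to be injective for some square, and that square lies in $\cC_n$ for all large $n$. We get two nonisomorphic deformations over $A\times_BA'$ which become isomorphic over $A$ and over $A'$. A homomorphism from any ring to $A\times_BA'$ is determined by its two projections. So any assignment of homomorphisms as in (i) takes the same value on these two deformations. This proves (iii), and completes the proof of Theorem \ref{main}. \qed

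\medskip
{\bf Remark.} The unmarked group $\HH^0(J_n)$ cannot replace $V_n$ in Theorem \ref{main}(ii). Let $X$ be a complex torus of dimension $\ge2$. It has a universal deformation with smooth base. The invariant forms give an abelian model of its Kodaira--Spencer algebra with zero differential, so Ran's complex yields
$$\HH^0(\JL_2(T))=H^1(T)\oplus \mathrm{Sym}^2H^1(T)\oplus\bigl(H^0(T)\otimes H^2(T)\bigr).$$
The last summand is nonzero and does not occur in the deformation ring.

\section{Third order}

In this section we prove Theorem \ref{example}. Note first why nothing goes wrong in order two when $\Lambda=k$. Each automorphism of $X$ lifts to $S$, by the uniqueness of hulls, and its effect on $\gr S$ is determined by its effect on the tangent space. So $\Aut(X)$ acts on $\gr S$, and $S/\m_S^3$ is isomorphic to its own graded ring.

We use the following standard facts \cite{GM,Ma}. Let $L$ be a dg Lie algebra over $\C$ in degrees $\geq0$ with $\dim H^1(L)<\infty$, and let $P\subset L^1$ be a complement to $dL^0$. Then the functor
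\begin{equation}\label{kur}
A\longmapsto\{x\in P\otimes\m_A:\ dx+\tfrac12[x,x]=0\}
\end{equation}
is prorepresentable, and is a hull of the deformation functor of $L$. A quasi-isomorphism induces an isomorphism of deformation functors. The deformation functor of a compact complex manifold is that of its Kodaira--Spencer algebra $A^{0,*}(X,T)$.

\subsection{The variety}
Let $B=(\C/\mathbb Z[i])^2$, with coordinates $z_1,z_2$. Let $V$ be a bigraded vector space of dimension $7$ with nonzero pieces
$$V_{00}=V_{10}=V_{21}=\C,\qquad V_{01}=V_{11}=\C^2 .$$
An endomorphism of degree $(1,0)$ has three components,
$$c:V_{00}\to V_{10},\qquad M:V_{01}\to V_{11},\qquad w:V_{11}\to V_{21},$$
and one of degree $(0,1)$ has two,
$$v:V_{00}\to V_{01},\qquad y:V_{10}\to V_{11}.$$
The same is true if degrees are read modulo $4$. Let $u$ be the endomorphism of degree $(1,0)$ with $c=1$, $M=\diag(1,0)$ and $w=0$. Let $\mathcal E$ be the bundle $B\times V$ with holomorphic structure $\bar\partial+u\,d\bar z_1$, and let
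$$X=\mathbb P(\mathcal E)\stackrel{\varpi}{\longrightarrow}B .$$
This is a smooth projective variety of dimension $8$.

Let $\Sigma=\mu_4\times\mu_4$. An element $(\lambda_1,\lambda_2)$ acts on $B$ by $z_j\mapsto\lambda_jz_j$, and we let it act on $V_{ab}$ by $\lambda_1^{-a}\lambda_2^{-b}$. By transport of structure it multiplies both $d\bar z_j$ and $\partial/\partial z_j$ by $\lambda_j$. So $u\,d\bar z_1$ is invariant, and $\Sigma$ acts on $\mathcal E$ and on $X$. Further, let
$$g=\begin{pmatrix}1&0\\1&1\end{pmatrix}\in GL(V_{01}),\qquad
g'=\begin{pmatrix}1&-1\\0&1\end{pmatrix}\in GL(V_{11}),$$
each acting as the identity on the other pieces of $V$. Both commute with $u$. They define automorphisms of $X$ which commute with each other and with $\Sigma$.

Choosing a $\Sigma$-stable complement in \eqref{kur} for $A^{0,*}(X,T)$ gives an action of $\Sigma$ on $S$ which induces the natural action on $H^1(X,T)$.

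\begin{lemma}\label{fixed}
The fixed subscheme of this action has ring
$$\C[[v_1,v_2,w_1,w_2,t]]/(f),\qquad f=v_1w_1+t\,v_2w_2 .$$
On its tangent space $H^1(X,T)^\Sigma$, the element $g$ acts by $v_2\mapsto v_2+v_1$ and $g'$ by $w_2\mapsto w_2+w_1$, the other coordinates being fixed.
\end{lemma}

\begin{proof}
The fixed subscheme is the functor \eqref{kur} for $A^{0,*}(X,T)^\Sigma$. Let
$$L=\textstyle\bigwedge^*\langle d\bar z_1,d\bar z_2\rangle\otimes\mathfrak{sl}(V),\qquad d=[u\,d\bar z_1,\,\cdot\,].$$
There are maps of dg Lie algebras, equivariant for $\Sigma$, $g$ and $g'$,
$$L\to A^{0,*}(B,\mathfrak{sl}(\mathcal E))\to A^{0,*}(X,T).$$
The first is a quasi-isomorphism. Indeed $\operatorname{ad}u$ is nilpotent, and filtering by the kernels of its powers reduces us to the fact that constant forms compute $H^*(B,\cO_B)$. The second induces the natural map $H^*(X,T_{X/B})\to H^*(X,T)$. Now $\Sigma$ acts on $H^*(X,\varpi^*T_B)=H^*(B,T_B)$ through the characters $\lambda_j\prod_{l\in I}\lambda_l$ with $I\subset\{1,2\}$, and all of these are nontrivial. Hence $L^\Sigma\to A^{0,*}(X,T)^\Sigma$ is a quasi-isomorphism. The two hulls are therefore isomorphic, compatibly with the identification of their tangent spaces.

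A Maurer--Cartan element of $L^\Sigma$ amounts to a commuting pair of endomorphisms $(c,M,w)$ and $(v,y)$ deforming $(u,0)$. The equations are
$$Mv=yc,\qquad wy=0 .$$
The coboundaries are the variations of $c$ and of the first row and column of $M$. So a complement is given by $c=1$, $M=\diag(1,t)$. Eliminating $y=Mv$ leaves the single equation $wMv=f=0$. Finally, the entries of $v$ and $w$, together with $t=M_{22}$, are linear forms which vanish on coboundaries and give coordinates on $H^1(L^\Sigma)$. The element $g$ replaces $(v,M)$ by $(gv,Mg^{-1})$, and $g'$ replaces $(M,w)$ by $(g'M,wg'^{-1})$. Neither changes $M_{22}$.
\end{proof}

\subsection{The obstruction}
Suppose that $\Aut(X)$ acts on $S_3=S/\m_S^4$, inducing the natural action on the tangent space. We then have two actions of $\Sigma$ on $S_3$. They differ by a cocycle with values in the group of automorphisms tangent to the identity. That group has a finite filtration by normal subgroups of $\Aut(S_3)$ whose quotients are complex vector spaces. As $\Sigma$ is finite, the cocycle is trivial. After conjugating by an automorphism tangent to the identity, we may thus assume that the two actions of $\Sigma$ agree.

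Since $g$ and $g'$ commute with $\Sigma$, they act on its fixed subscheme, with ring
$$S'=\C[[v_1,v_2,w_1,w_2,t]]/\bigl((f)+\m^4\bigr).$$
They act by commuting unipotent automorphisms. Their logarithms, with signs changed if necessary, are commuting derivations $\delta,\delta'$ of $S'$. By Lemma \ref{fixed} their linear parts are
$$\ell=v_1\,\partial/\partial v_2,\qquad \ell'=w_1\,\partial/\partial w_2 .$$
Lift $\delta,\delta'$ to the power series ring, and let $q,q'$ be the parts of the lifts with quadratic coefficients.

Both $\ell$ and $\ell'$ kill $v_1w_1$. So $\delta f$ and $\delta'f$ have no quadratic term, and, as they lie in $(f)+\m^4$, their cubic terms are divisible by $v_1w_1$. Reducing these cubic terms modulo $v_1$ gives
$$w_1\,q(v_1)\equiv0,\qquad w_1\bigl(q'(v_1)+t\,v_2\bigr)\equiv0\pmod{v_1}.$$
Hence $q(v_1)=v_1a$ and $q'(v_1)=-t\,v_2+v_1b$, for some linear forms $a,b$. Since $\ell(v_1)=\ell'(v_1)=0$, we find
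$$[\delta,\delta'](v_1)\equiv\ell(q'(v_1))-\ell'(q(v_1))=-t\,v_1+v_1\ell(b)-v_1\ell'(a)\pmod{\m^3}.$$
Here $\ell(b)\in\C v_1$ and $\ell'(a)\in\C w_1$, so the monomial $t\,v_1$ does not cancel. The only quadratic relation in $S'$ is $v_1w_1$. Thus $[\delta,\delta']\ne0$, a contradiction. This proves Theorem \ref{example}. \qed

\medskip
{\bf Remark.} In characteristic $p$, giving up minimality does not help if one asks for a functorial family. Let $X$ be an ordinary elliptic curve over $k=\bar k=\Lambda$. Suppose that the translations by $X[p^\infty](k)\simeq\mathbb Q_p/\mathbb Z_p$ extend to an action on a versal deformation with noetherian base. This group has no nontrivial finite-dimensional representation over $k$. It therefore acts trivially on the tangent space of the base, and so acts on every deformation over $k[\epsilon]$. Then the points of order $p$ lift to sections of order $p$. This means that the Serre--Tate parameter in $1+\epsilon k$ is a $p$-th power, hence equal to $1$, so that every first-order deformation is trivial \cite{K}. That is false. Thus some auxiliary datum, such as the marking in Theorem \ref{versal}(i), is unavoidable in general. We do not know whether every compact complex manifold has a noetherian versal deformation on which the abstract group $\Aut(X)$ acts.

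\section{Applications and generalizations}

\subsection{Lifting to characteristic zero}
Let $k$ have characteristic $p$, and let $\Lambda$ be a complete discrete valuation ring with uniformizer $p$, so that $E=\Lambda[1/p]/\Lambda$. Fix a rigid marking $Z$, empty if $H^0(T)=0$, and put $C=\varinjlim_n\check C(J_{n,Z})$. The module of distributions on the one-point formal space is $E$. So the maps to that space define an augmentation $C\to E$. Let $\bar C$ be its cone shifted by $-1$, so that
$$H^0(C)\to E\stackrel{\partial}{\longrightarrow}H^1(\bar C)$$
is exact. Put $o_m=\partial(p^{-m-1})$. Then $p\,o_{m+1}=o_m$. Unlike the usual successive obstructions, these classes are all defined at once, with no choice of partial liftings.

\begin{corol}
We have $o_m=0$ if and only if $X$ has a deformation over some $A\in\cC$ in which $p^m\neq0$. All the $o_m$ vanish if and only if $X$ has a formal deformation over a complete noetherian local $\Lambda$-algebra with residue field $k$ which is a domain of characteristic zero.
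\end{corol}

\begin{proof}
By \eqref{iso}, $H^0(C)$ is the union of the images of the classes $v_n(\xi)$, and every deformation can be marked. The composite $A^\vee\to H^0(C)\to E$ is dual to $\Lambda\to A$. Its image contains $p^{-m-1}$ exactly when $p^m\ne0$ in $A$. This proves the first assertion. It follows that all the $o_m$ vanish if and only if $p$ is not nilpotent in $S$, that is, if and only if some prime ideal of $S$ does not contain $p$.
\end{proof}

\subsection{Other deformation problems}
The proof of Theorem \ref{slice} used only the Rim--Schlessinger condition, gluing, and a rigid sheaf of framings whose tangent sheaf $\mathcal N$ is flabby. To deduce Theorem \ref{main} we used in addition that first-order deformations and global infinitesimal automorphisms form finite-dimensional spaces. The results therefore apply to any deformation problem with these properties.

For example, let $\Lambda=k$ and let $\mathcal F$ be a coherent sheaf on $X$, to be deformed with $X$ fixed. A mark is now a germ of a section of $\mathcal F$, a framing is a lift of all such germs, and $T$ is replaced by $\mathcal End(\mathcal F)$. If $\mathcal F$ is simple, its deformation functor is prorepresentable, and \eqref{V} gives its universal deformation ring. In contrast with \cite[\S5]{R1}, one need not pass to traceless endomorphisms. So $\mathcal F$ need not be locally free, and the characteristic may divide its rank.

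\end{document}
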